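# Synthesis of Lipschitz-Robust Finite-state Transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of constructing, from an $\omega$-regular specification, a transducer that satisfies it and is *Lipschitz robust*: for some constant $K$, each corrupted input letter changes at most $K$ output letters. We prove that this problem is decidable for deterministic synchronized transducers and generalized Manhattan distances. No bound on the memory, the delay or $K$ is given in advance. For this class of transducers, the result settles the synthesis problem proposed by Henzinger, Otop and Samanta. It rests on a finite characterization of the specifications realized by Mealy machines that recover from every finite disturbance. The characterization also decides synthesis of Mealy machines that are robust to insertions, deletions and substitutions. In contrast, synthesis with a prescribed constant $K\ge 2$ is undecidable for every class of implementations that contains the Mealy machines, and the best constant cannot be approximated within any fixed factor.

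## 1 Introduction

A reactive system receives its inputs from sensors, networks and users, and some of these inputs are wrong. The damage should then be proportional to its cause. Henzinger, Otop and Samanta [11] formalized this requirement for finite-state transducers as Lipschitz continuity. They showed how to check robustness of a given *synchronized* transducer, and proposed the synthesis of robust transducers as a next step.

Classical synthesis [5, 13] gives no such guarantee. It solves a game whose winning condition concerns one execution at a time, whereas robustness compares different executions. Synthesis for properties of pairs of executions is undecidable in general [9]. Recent work measures distances between given transducers [1, 6, 15]. To our knowledge, no procedure was known that decides whether an $\omega$-regular specification has a Lipschitz-robust implementation.

Consider two specifications over the inputs $\{a,b,\#\}$.

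- $R_1$ asks the system to report, at each $\#$, the parity of the number of $a$'s since the previous $\#$.
- $R_2$ asks it to give each $\#$ one of three colours, with consecutive $\#$'s coloured differently.

The first has a $2$-robust implementation, although a wrong letter may affect an output arbitrarily far in the future. So it is not enough to search among strategies with a bounded input window. The second is realizable, and a valid colouring can be repaired locally after any change of the input. Yet no robust finite-state machine with bounded delay realizes it (Example 15).

Our main result is that robust synthesis is decidable for deterministic synchronized transducers, that is, for Mealy machines with an arbitrary bounded delay (Theorem 12). We derive it from a theorem on Mealy machines without delay. Call such a machine *recovering* if any two of its states produce, on the same input, outputs that differ in finitely many positions. Equivalently, one insertion, deletion or substitution in the input changes boundedly many outputs. We show that synthesis of recovering machines is decidable (Theorem 4).

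The proof views a recovering machine as a hierarchy of partial strategies. The hierarchy may be arbitrarily deep, but what each strategy achieves can be recorded in a finite semigroup that depends only on the specification. This gives a certificate of bounded size. From any certificate we then rebuild a recovering machine.

The existential quantifier over $K$ is essential. We show that no algorithm separates the specifications realized by a $2$-robust Mealy machine from those realized by no $K$-robust function at all (Theorem 16).

Sec. 2 fixes notation and Sec. 3 defines the problems. We treat recovering Mealy machines in Sec. 4, synchronized transducers in Sec. 5 and prescribed constants in Sec. 6. Sec. 7 discusses related work, and Sec. 8 states what remains open. The longer proofs are in the appendix.

## 2 Preliminaries

We fix finite nonempty input and output alphabets $\Sigma$ and $\Gamma$. The $i$-th letter of a word $s$ is $s[i]$. For words of equal length, $s\otimes s'$ is the word of pairs $(s[i],s'[i])$.

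**Transducers.** A *Mealy machine* $M$ has a finite set $Q$ of states, an initial state $q_0$ and a total transition function $Q\times\Sigma\to Q\times\Gamma$. All states are assumed reachable. We write $q\cdot u$ for the state reached from $q$ on $u$, and $M_q(u)$ for the output. With *delay* $d\ge0$, the machine computes the function that maps $s\in\Sigma^\omega$ to $M_{q_0}(s)$ without its first $d$ letters. Unless a delay is mentioned, it is $0$.

A general deterministic transducer may output any finite word on a transition. We consider those that compute total functions $f:\Sigma^\omega\to\Gamma^\omega$. Such a transducer is *synchronized* [11] if $\{s\otimes f(s): s\in\Sigma^\omega\}$ is $\omega$-regular. Deterministic synchronized transducers compute exactly the functions of Mealy machines with delay. Indeed, $f$ is continuous, and an $\omega$-regular relation that contains the graph of a continuous total function contains that of a Mealy machine with delay [12, 5]. The converse is immediate.

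**Distances.** The *Manhattan distance* $d_M(s,s')$ is the number of positions at which $s$ and $s'$ differ. A *generalized* Manhattan distance sums the values of a metric on letters. We take this metric to be finite-valued, so the two distances agree up to constant factors.

**Semigroups.** We use standard facts from [17]. From a Büchi automaton for $R\subseteq(\Sigma\times\Gamma)^\omega$ one can compute, in exponential time, a finite $\omega$-semigroup $(T_+,T_\omega)$, a morphism $h$ and a set $\mathit{Acc}\subseteq T_\omega$ with $R=h^{-1}(\mathit{Acc})$. The morphism sends nonempty finite words to $T_+$ and infinite words to $T_\omega$, and it respects finite and infinite products. We put $T=T_+\cup\{1\}$, where the new identity $1$ is the image of the empty word. We call $h(w)$ the *value* of $w$.

In a finite semigroup, $x\le_{\mathcal J}y$ means that $y$ is a factor of $x$. Green's equivalences $\mathcal J$, $\mathcal R$, $\mathcal L$ relate elements that are factors, prefixes, suffixes of each other, respectively. We need two facts.

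- **(G1)** If $xy\mathrel{\mathcal J}x$, then $xy\mathrel{\mathcal R}x$. If $xy\mathrel{\mathcal J}y$, then $xy\mathrel{\mathcal L}y$.
- **(G2)** If a $\mathcal J$-class contains $x$, $y$ and $xy$, then each of its elements is $\mathcal L$-equivalent to an idempotent.

## 3 Problem Definition

A *specification* is an $\omega$-regular language $R\subseteq(\Sigma\times\Gamma)^\omega$, given by a Büchi automaton. A function $f:\Sigma^\omega\to\Gamma^\omega$ *realizes* $R$ if $s\otimes f(s)\in R$ for all $s$.

**Definition 1 (Robust Synthesis).** A function $f$ is *$K$-robust* if
$$d_M(f(s),f(s'))\le K\,d_M(s,s')\quad\text{whenever } d_M(s,s')<\infty .$$
It is *robust* if it is $K$-robust for some $K$. *Robust synthesis* for a class of transducers asks whether a given specification is realized by a robust member of the class. *$K$-robust synthesis* is defined likewise.

Replacing $d_M$ by generalized Manhattan distances does not change which functions are robust.

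**Definition 2 (Recovering Machines).** States $q,q'$ of a Mealy machine $M$ are *close* if $d_M(M_q(s),M_{q'}(s))<\infty$ for all $s\in\Sigma^\omega$. The machine is *recovering* if any two of its states are close.

**Lemma 3.** *Let $M$ be a Mealy machine.*

1. *The outputs from two close states on the same input differ in at most $|Q|^2$ positions.*
2. *$M$ is recovering iff, for some $K$, inserting, deleting or substituting one input letter changes the outputs of at most $K$ of the other letters. In this case $M$ is robust.*
3. *If $M$ computes a robust function with some delay, then for some $p\ge1$ all states reached by words whose length is a positive multiple of $p$ are close.*

*Proof.* (1) Otherwise two disagreements start from the same pair of states. Iterating the input between them gives infinitely many.

(2) One direction follows from (1). Conversely, the bound for deletions shows that $q$ is close to $q\cdot a$ for all $q$ and $a$, and closeness is transitive.

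(3) Let $Q_n$ be the set of states reached by words of length $n$. By robustness, the states in $Q_n$ are close. Since $Q_n$ determines $Q_{n+1}$, there is $p$ with $Q_{kp}=Q_p$ for all $k\ge1$. ∎

## 4 Recovering Mealy Machines

**Theorem 4.** *It is decidable in elementary time whether a specification is realized by a recovering Mealy machine. If it is, such a machine can be constructed.*

Fix $R$ and $h$. We define certificates, and show that one exists iff $R$ has a recovering realization.

### 4.1 Certificates

Let all states of a recovering machine read the same input. They agree at all but finitely many positions. Their common behaviour between two disagreements is a partial strategy, which gives up at the next disagreement. We first set up a finite description of such strategies.

**Tactics and goals.** A *tactic* is a Mealy machine with a partial transition function. It *quits* when the required transition is undefined. Its *value* on a finite word $z$ is $h(z\otimes y)$ if it reads all of $z$ with output $y$, and is $\dagger$ if it quits. Every product that involves $\dagger$ equals $\dagger$. The *outcomes* of a tactic on an input are:

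- its values on the finite prefixes that it reads;
- the pair $(t,a)$, if it quits on the letter $a$ after a prefix of value $t$;
- the value $h(s\otimes s')\in T_\omega$, if it reads all of an infinite input $s$ with output $s'$.

Let $\mathrm{Out}(\pi)$ be the set of outcomes of a tactic $\pi$ on all inputs. A *goal* is a subset of the disjoint union $T\cup(T\times\Sigma)\cup T_\omega$. The monoid $T$ acts on this union from the left, with $t(t',a)=(tt',a)$. We write $t^{-1}G=\{\alpha: t\alpha\in G\}$.

**Profiles.** Let $\Lambda$ be a set of goals such that
$$1\in G\quad\text{and}\quad t^{-1}G\in\Lambda\qquad\text{for all } G\in\Lambda,\ t\in G\cap T. \tag{1}$$
A *profile* is a set of pairs $(G,t)$, with $G\in\Lambda$ and $t\in(G\cap T)\cup\{\dagger\}$, in which every $G\in\Lambda$ occurs. It describes several tactics that have read the same word, each pursuing its own goal. We put
$$PP'=\{(G,\dagger):(G,\dagger)\in P\}\ \cup\ \{(G,tt'): (G,t)\in P,\ t\neq\dagger,\ (t^{-1}G,t')\in P'\}.$$
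This product is associative and monotone under inclusion. For $r\in T$, let $P\cdot r=\{(G,tr):(G,t)\in P\}$.

Given a set $\mathcal P$ of profiles, a goal $C$ *shelters* a profile $P$ if

- $t\,(C\cap(T\cup T_\omega))\subseteq G$ for all $(G,t)\in P$ with $t\ne\dagger$, and
- $P\cdot r\in\mathcal P$ for all $r\in C\cap T$.

Thus all the tactics described by $P$ can safely copy a single tactic whose outcomes lie in $C$, until that tactic quits.

**Configurations.** A *configuration* is a pair $\kappa=(P,\sigma)$, where $P$ is a profile and $\sigma$ selects one pair $(G,\sigma(G))\in P$ for each $G\in\Lambda$. In the configuration $\kappa_{\mathrm{id}}$, all values are $1$. The configuration $\kappa\cdot r$ results from multiplying all values by $r$ on the right.

For $t\neq\dagger$, the *$a$-successors* of $(G,t)$ are the pairs $(G,t\,h(a,b))$ with $b\in\Gamma$ and $t\,h(a,b)\in G$, together with $(G,\dagger)$ if $(t,a)\in G$. The only $a$-successor of $(G,\dagger)$ is itself. We write $(P,\sigma)\to_a(P',\sigma')$ if

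- every pair in $P$ has an $a$-successor in $P'$,
- every pair in $P'$ is an $a$-successor of a pair in $P$, and
- $(G,\sigma'(G))$ is an $a$-successor of $(G,\sigma(G))$ for each $G$.

**Definition 5 (Certificate).** A *certificate* consists of

- a set $\Lambda$ of goals that satisfies (1);
- a set $\mathcal P$ of profiles, closed under products and under passing to larger profiles;
- a set $\Omega$ of configurations in which the value $1$ does not occur, with a positive integer *rank* $\rho(\kappa)$ and a goal $C_\kappa\in\Lambda$ for each $\kappa\in\Omega$.

They must satisfy the following conditions.

**(C1) Correctness.** Some goal in $\Lambda$ is contained in $T\cup\mathit{Acc}$.

**(C2) Loops.** Every $P\in\mathcal P$ contains a pair $(C,t)$ such that $t\in T_+$, $tC\subseteq C$, $t^\omega\in C$, and $C$ shelters a profile contained in the idempotent power of $P$.

**(C3) Progress.** For every letter $a$ there is $\kappa\in\Omega$ with $\kappa_{\mathrm{id}}\to_a\kappa$. For every $\kappa=(P,\sigma)\in\Omega$, the goal $C_\kappa$ shelters $P$. Whenever $t$ and $(t,a)$ belong to $C_\kappa$, there is $\kappa'\in\Omega$ with $\kappa\cdot t\to_a\kappa'$ and $\rho(\kappa')>\rho(\kappa)$.

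**(C4) Merging.** Let $\kappa$ and $\kappa'=(P',\sigma')$ be in $\Omega$, with $\rho(\kappa)\le\rho(\kappa')$. Let $t\in C_\kappa\cap T$, and suppose that $t'=\sigma'(t^{-1}C_\kappa)$ is not $\dagger$. Then
$$\rho(\kappa')=\rho(\kappa)\quad\text{and}\quad tt'\,C_{\kappa'}\subseteq C_\kappa .$$
In this situation we draw an *edge* from $\kappa$ to $\kappa'$ labelled $tt'$. For every infinite path from $\kappa$ with labels $r_1,r_2,\dots$, we require $r_1r_2\cdots\in C_\kappa$.

**Proposition 6.** *If a recovering Mealy machine realizes $R$, then a certificate exists.*

*Proof sketch.* Each element $g$ of the transition semigroup of the machine defines a tactic. It gives the common output of all states in the image of $g$, and quits when the input leads out of the $\mathcal R$-class of $g$. The goals come from these tactics, and the ranks from the $\mathcal J$-order. The full proof is in Appendix A.1.

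### 4.2 From Certificates to Machines

We build a recovering machine that proposes default outputs. It need not realize $R$. It also cuts the input into blocks, and every goal can be met by overriding the default boundedly often in each block. We lengthen the blocks in stages, until the whole input is one block.

**Definition 7 (Scheme).** A *scheme* is a recovering Mealy machine $D$ with a set of *tick states*, containing the initial state, that has the following property. For some $k$, and for all states $q,q'$ and words $z$, if the run from $q$ on $z$ enters tick states at least $k$ times, then $q\cdot z=q'\cdot z$.

The ticks cut an input into nonempty *blocks*, of which the last may be infinite.

A *team* is a finite family of tactics, its *members*. Each is labelled by a goal in $\Lambda$, and every goal in $\Lambda$ is used. The profile of the team on a word consists of the pairs (label, value) of its members. If one member is designated as the *leader* for each goal, the team also has a configuration.

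Start a team while $D$ is in some state. The team is *sound* up to a given moment if, up to that moment, each member has all its outcomes in its label and outputs a letter different from that of $D$ only boundedly often. The bound must be independent of the input. If the moment never comes, this applies to the entire infinite input.

**Definition 8 (Good Scheme).** A *portfolio* at a state of $D$ is a team that is sound up to the next tick, and whose profile at that tick lies in $\mathcal P$.

A *$(j,n)$-attempt* at a tick state is a team with leaders, together with a finite automaton that signals when to stop. The team is sound up to the stop. If $n$ further ticks occur, the stop comes no later than the $n$-th. The configuration at the stop lies in $\Omega$ and has rank at least $j$.

The scheme is *$(j,n)$-good* if it has a portfolio at every state and a $(j,n)$-attempt at every tick state.

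A team with configuration $\kappa$ can *perform* any step $\kappa\to_a\kappa'$. Each member is replaced by several copies, one for each $a$-successor of its pair in $\kappa'$, which output a letter or quit accordingly. The new leaders are the copies of the old leaders prescribed by $\kappa'$.

Given a certificate, the next two lemmas provide the induction step. They are proved in Appendices A.3 and A.4.

**Lemma 9.** *If there is a $(j,1)$-good scheme, then there is a $(j+1,2)$-good scheme.*

*Proof sketch.* When an attempt stops in $\kappa$, its members copy a tactic for $C_\kappa$. When that tactic quits, (C3) raises the rank. By (C4), the tactic can be chosen to depend only on the current and the previous block, so it can serve as the new default.

**Lemma 10.** *If there is a $(j,2)$-good scheme, then there is a $(j,1)$-good scheme.*

*Proof sketch.* We cannot keep every second tick, because a machine that counts ticks modulo two does not recover. Instead, we give the blocks finitely many types and select ticks at local maxima of the sequence of types. This selects nothing inside a long run of equal types, and such runs are handled by (C2).

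*Proof of Theorem 4.* Suppose that a certificate exists. Take a one-state machine, which ticks at every letter. Consider the team that, on a first letter $a$, performs a step $\kappa_{\mathrm{id}}\to_a\kappa$ from (C3). It is a $(1,1)$-attempt. It is also a portfolio, since a sheltered profile $P=P\cdot1$ lies in $\mathcal P$.

Lemmas 9 and 10 now give a $(j,1)$-good scheme $D$ with $j$ larger than all ranks. Its attempts can never stop, so $D$ never ticks after the start. In the portfolio at the initial state, take a member labelled by the goal from (C1). It never quits, and it realizes $R$. On every input it differs from $D$ in finitely many positions. As $D$ is recovering, so is this member.

By Proposition 6, it therefore suffices to search for a certificate. Only the order of the ranks matters, so they can be bounded by $|\Omega|$. The number of candidates is then elementary. By Ramsey's theorem, the last requirement of (C4) reduces to checking $r(r')^\omega\in C_\kappa$, where $r$ is the product of the labels along a finite path from $\kappa$ and $r'$ is the product along a cycle at its end. These products are computable by saturation. All other conditions are finite checks. If a certificate exists, the constructions above produce a machine. ∎

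For event-driven specifications, this already decides robust synthesis of Mealy machines. Call $\iota\in\Sigma$ *idle* for $R$ if $R$ is closed under deleting any set of positions with input $\iota$ that leaves an infinite word.

**Corollary 11.** *Robust synthesis of Mealy machines is decidable for specifications with an idle letter.*

*Proof.* Recovering machines are robust. Conversely, let $M$ be a robust realization, and take $p$ from Lemma 3(3). On each letter $a$, feed $a\iota^{p-1}$ to $M$ and keep only the first output letter. The resulting machine realizes $R$ and is recovering. Apply Theorem 4. ∎

## 5 Synchronized Transducers

A robust machine need not be recovering. Substitutions do not move letters, so the machine may rely on a clock of arbitrarily large period. When delay is allowed, both the period and the delay can be bounded.

**Theorem 12.** *Robust synthesis of deterministic synchronized transducers, w.r.t. generalized Manhattan distances, is decidable in elementary time. If a robust realization exists, one can be constructed.*

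For $p\ge1$, let $R^{(p)}$ be the specification over inputs $\Sigma^p$ and outputs $\Gamma^p$ that consists of the words
$$(z_1,y_0)(z_2,y_1)(z_3,y_2)\cdots\quad\text{with}\quad z_1z_2\cdots\otimes y_1y_2\cdots\in R .$$

**Lemma 13.** *If a recovering Mealy machine realizes $R^{(p)}$, then a robust Mealy machine with delay realizes $R$. Conversely, if the latter exists, then for some $p_0$ a recovering Mealy machine realizes $R^{(p)}$ for every multiple $p$ of $p_0$.*

*Proof.* A machine for $R^{(p)}$ can be run letter by letter with delay $2p$. If it is $K$-robust over the alphabets $\Sigma^p$ and $\Gamma^p$, the result is $pK$-robust.

Conversely, let $M$ be a robust realization with delay $d$. Take $p_0\ge d$ with the property in Lemma 3(3), and let $p$ be a multiple of $p_0$. The $i$-th output factor $y_i$ of length $p$ is determined by $z_i$, $z_{i+1}$ and the state of $M$ before $z_i$. So $R^{(p)}$ is realized by a Mealy machine that stores $z_i$ and this state. Let two of its states read a common input. After two steps they store the same factor and close states of $M$. Hence the machine is recovering. ∎

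For a nonempty word $z$, let $A(z)=\{h(z\otimes y): y\in\Gamma^{|z|}\}$, and let $\mathcal A_n=\{A(z): z\in\Sigma^n\}$. Since $A(zz')=A(z)A(z')$, we have $\mathcal A_n=\mathcal A_1^{\,n}$ in the semigroup of sets of subsets of $T_+$. We can therefore compute $\ell\le 2^{2^{|T|}}$ such that $\mathcal A_p=\mathcal A_\ell$ for every positive multiple $p$ of $\ell$.

**Lemma 14.** *If $p$ is a multiple of $\ell$ and $R^{(p)}$ has a recovering realization, then so does $R^{(\ell)}$.*

*Proof.* For each $z\in\Sigma^\ell$, fix $\hat z\in\Sigma^p$ with $A(\hat z)=A(z)$. On input $z_1z_2\cdots$, run the given machine on $\hat z_1\hat z_2\cdots$. When it outputs $\hat y_i$ with $i\ge1$, output a word $y_i\in\Gamma^\ell$ with
$$h(z_i\otimes y_i)=h(\hat z_i\otimes\hat y_i),$$
chosen as a function of $z_i$ and $\hat y_i$. The two infinite products coincide, so the new machine realizes $R^{(\ell)}$. From two different states, its outputs after the first differ only where those of the given machine do. ∎

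*Proof of Theorem 12.* By Lemmas 13 and 14, $R$ is realized by a robust deterministic synchronized transducer iff $R^{(\ell)}$ is realized by a recovering Mealy machine. A Büchi automaton for $R^{(\ell)}$ is computable in elementary time. Apply Theorem 4. ∎

**Example 15.** Suppose that a robust Mealy machine with delay realizes the colouring specification $R_2$ of Sec. 1. Take $p$ from Lemma 3(3), and let $w=b^{p-1}\#$. The states reached on $w$ and on $ww$ are close, so the output on $w^\omega$ eventually has period $p$. Consecutive $\#$'s then receive the same colour, a contradiction.

## 6 Synthesis with a Prescribed Constant

We now show that fixing the constant makes the problem undecidable.

**Theorem 16.** *For every integer $K\ge2$, the following sets are recursively inseparable:*

1. *the specifications realized by a $2$-robust Mealy machine;*
2. *the specifications realized by no $K$-robust function $\Sigma^\omega\to\Gamma^\omega$.*

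*Proof.* A tile system is a finite set of tiles with horizontal and vertical compatibility relations $H$ and $V$. The systems that tile the plane doubly periodically are recursively inseparable from those that do not tile it at all [10].

Given a tile system, let $\Sigma=\{0,1\}$, let $\Gamma$ be the set of tiles, and put $L=2(4K+1)$. For $n\ge0$ and $1\le k\le L$, call position $nL+k$ *round $n$ of probe $k$*. A probe *points at* the cell $(i,j)$ if $i<j$ are the first two rounds in which its input is $1$. Its *answer* is its output in round $j$. Whenever two probes point at cells $c,c'$ and give answers $b,b'$, the specification requires:

- $b=b'$ if $c'=c$;
- $(b,b')\in H$ if $c'=c+(1,0)$;
- $(b,b')\in V$ if $c'=c+(0,1)$.

This specification is effectively $\omega$-regular.

Suppose that there is a doubly periodic tiling. A Mealy machine counts rounds modulo a common period, answers each probe with the tile of its cell, and outputs a fixed tile elsewhere. Changing one input letter affects one probe, and changes at most its old and its new answer position. The machine is therefore $2$-robust.

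Now let $f$ be any $K$-robust realization. Consider inputs in which each probe has exactly two $1$'s. Let $\tau(c)$ be the common answer when all probes point at $c$.

We claim that whenever at least $4K+1$ probes point at $c$, their answer is $\tau(c)$. Move the other probes to $c$, one at a time. Each move changes at most $4$ input letters, and hence at most $4K$ outputs. So some probe already at $c$ keeps its answer, and then all of them do. This proves the claim.

For adjacent cells $c,c'$, let half of the probes point at each. By the claim, $\tau(c)$ and $\tau(c')$ are compatible. Thus $\tau$ tiles $\{(i,j):0\le i<j\}$. This set contains arbitrarily large squares, so by compactness the system tiles the plane. ∎

**Corollary 17.** *For every $K\ge2$, $K$-robust synthesis is undecidable for every class of implementations that contains the Mealy machines. For deterministic synchronized transducers, the least achievable constant cannot be approximated within any fixed factor, even when it is known to be finite.*

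*Proof.* The first statement is immediate. For the second, suppose that we can compute a number between the least constant and $c$ times that constant, for an integer $c\ge1$. We first test finiteness by Theorem 12, and then compare this number with $2c$. This separates the sets in Theorem 16 for $K=2c$. ∎

## 7 Related Work

Robustness of transducers under bounded perturbation was studied in [19], and Lipschitz robustness in [11]. Both papers check a given transducer, as [7] does for sequential circuits. Later work computes edit and Hamming distances between given transducers [1, 6, 15]. Filiot et al. [8] decide approximate determinisation and prove approximate uniformisation undecidable. There, distance is measured between two functions on the same input, and not between the outputs of one function on different inputs.

Robust systems are synthesized in [4, 21], for notions that compare errors or costs along a single execution. Synthesis with delay goes back to [13], and the replacement of factors in Lemma 14 is in the spirit of the block and semigroup games of [12].

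The closest decidability results that we know concern strategies with a bounded window. Salo and Törmä [18] decide whether a block map between sofic shifts has a right inverse that is a block map. Balliu et al. [2] decide the distributed complexity of locally checkable problems on labelled paths. Van Gool, Marti and Sweering have studied a related question on homomorphisms from de Bruijn graphs, motivated by unification in temporal logic. As $R_1$ shows, robust strategies go beyond bounded windows.

Several ingredients of our proof have earlier sources. The alternative between markers and periodic stretches is that of Krieger's marker lemma [14], and local maxima serve as markers in [16]. Describing many copies of a strategy by the set of their values resembles the use of supports in population control [3]. Induction over $\mathcal J$-classes is familiar from proofs of Simon's factorization forest theorem [20].

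## 8 Conclusion

For deterministic synchronized transducers, one can decide whether an $\omega$-regular specification has a Lipschitz-robust implementation, and construct one. The best Lipschitz constant cannot be computed or even approximated.

For Mealy machines without delay, we have settled robustness to edits, and Manhattan robustness for specifications with an idle letter. Manhattan robustness for arbitrary specifications remains open in that class, because our bound on the period of the clock uses delay. We also leave open the exact complexity, the size of the smallest robust implementation, and synthesis of nondeterministic synchronized transducers.

## A Proofs

### A.1 Proof of Proposition 6

We begin with a standard fact about infinite products.

**Lemma 18.** *Let $\eta\in T_+$ be idempotent. If $r_i\le_{\mathcal J}\eta$ and $\eta r_1\cdots r_i\mathrel{\mathcal R}\eta$ for all $i\ge1$, then $\eta r_1r_2\cdots=\eta^\omega$.*

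*Proof.* By Ramsey's theorem, the product equals $\alpha\beta^\omega$, where $\alpha=\eta r_1\cdots r_n$ for some $n$, $\beta$ is a product of consecutive $r_i$, and $\alpha\beta=\alpha$. Since $\beta\le_{\mathcal J}\eta\mathrel{\mathcal J}\alpha\le_{\mathcal J}\beta$, (G1) gives $\beta=c\alpha$ for some $c\in T$.

Put $\eta'=\alpha c$. Then $\eta'\alpha=\alpha$, so $\eta'$ is idempotent and $\eta'\mathrel{\mathcal R}\alpha\mathrel{\mathcal R}\eta$. Hence $\eta\eta'=\eta'$ and $\eta'\eta=\eta$, and
$$\alpha\beta^\omega=(\eta')^\omega=(\eta\eta')^\omega=\eta(\eta'\eta)^\omega=\eta^\omega. \qquad ∎$$

Let $M$ be a recovering realization of $R$. For $u\in\Sigma^+$, let $\bar u$ be the map
$$q\mapsto\bigl(q\cdot u,\ h(u\otimes M_q(u))\bigr).$$
These maps form a finite semigroup $S$ with $\bar u\bar v=\overline{uv}$. The empty word acts as an identity. We write $Q\cdot\bar u=\{q\cdot u:q\in Q\}$.

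Number the $\mathcal J$-classes of $S$ by $1,2,\dots$ so that strictly lower classes get larger numbers. The *index* of an element is the number of its class. States of $M$ have index $\infty$.

**The tactics.** Suppose that $g\in S$ and $g\bar a\mathrel{\mathcal R}g$. Then $g\bar a\bar y=g$ for some word $y$, so $ay$ labels a loop at every state in $Q\cdot g$. These states are close. They must therefore all give the same output on $a$, or two of them would disagree infinitely often on $(ay)^\omega$.

Define a partial Mealy machine on the disjoint union $Q\cup S$. On $Q$ it is $M$. From $g\in S$, on the letter $a$, it moves to $g\bar a$ with the common output above if $g\bar a\mathrel{\mathcal R}g$, and it quits otherwise. We regard each of its states $x$ as a tactic, and write $\mathrm{val}(x,u)$ for its value on $u$. It has two properties.

- **(F1)** A state $g\in S$ reads $z$ without quitting iff $g\bar z\mathrel{\mathcal R}g$. Its output is then $M_q(z)$, for every $q\in Q\cdot g$.
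- **(F2)** If $x$ reads $u\in\Sigma^+$, then the state it reaches reads every word that $\bar u$ reads, with the same output. Moreover, $\mathcal L$-equivalent elements of $S$ behave identically.

(F1) follows by induction on $z$. For $x\in Q$, (F2) follows from (F1). The remaining cases hold because $Q\cdot g'g\subseteq Q\cdot g$, and because $g\bar z\mathrel{\mathcal R}g$ implies $g'g\bar z\mathrel{\mathcal R}g'g$.

**Goals and profiles.** Let $\Lambda$ consist of the goals $G\ni1$ such that, for every $t\in G\cap T$, the goal $t^{-1}G$ contains $\mathrm{Out}(x)$ for some $x$. This set satisfies (1). If $x$ reaches $x'$ with value $t$, then $\mathrm{Out}(x')\subseteq t^{-1}\mathrm{Out}(x)$. Hence every $\mathrm{Out}(x)$ lies in $\Lambda$, and $\mathrm{Out}(q_0)$ witnesses (C1).

For $u\in\Sigma^+$, put
$$P(u)=\{(G,\mathrm{val}(x,u)): G\in\Lambda,\ \mathrm{Out}(x)\subseteq G\}.$$
The same inclusion shows that $P(uv)\subseteq P(u)P(v)$. Let $\mathcal P$ be the set of profiles that contain some $P(u)$. It has the required closure properties. Furthermore,
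$$\mathrm{Out}(\bar u)\ \text{ shelters }\ P(u). \tag{2}$$
Indeed, (F2) gives the first condition of sheltering. It also gives $P(u)\cdot r=P(uz)$ whenever $r=\mathrm{val}(\bar u,z)\ne\dagger$.

**Configurations and ranks.** For each $G\in\Lambda$, choose a state $x_G$ of *least* index with $\mathrm{Out}(x_G)\subseteq G$. Let $\kappa(u)$ be the configuration with profile $P(u)$ that selects $\mathrm{val}(x_G,u)$ for each $G$. Put $\Omega=\{\kappa(u):u\in\Sigma^+\}$.

For each $\kappa\in\Omega$, choose a word $u_\kappa$ with $\kappa(u_\kappa)=\kappa$ such that $\bar u_\kappa$ has the *greatest* possible index. Let $\rho(\kappa)$ be this index, and put $C_\kappa=\mathrm{Out}(\bar u_\kappa)$.

**Condition (C2).** Let $P\supseteq P(v)$. Choose $n$ such that $P^n$ and $e=\bar v^{\,n}$ are idempotent. All elements $e\bar v^{\,k}$ are both $\mathcal R$- and $\mathcal L$-equivalent to $e$. So the state $e$ reads $v^\omega$, with the same value $t$ on each copy of $v$, and $\mathrm{Out}(e\bar v)=\mathrm{Out}(e)$. For $C=\mathrm{Out}(e)$ we get $(C,t)\in P$, $tC\subseteq C$ and $t^\omega\in C$. By (2), $C$ shelters $P(v^n)\subseteq P^n$.

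**Condition (C3).** By construction, $\kappa_{\mathrm{id}}\to_a\kappa(a)$ and $\kappa(u)\to_a\kappa(ua)$. Sheltering is (2). Let $(t,a)\in C_\kappa$, and write $u=u_\kappa$. The state $\bar u$ reads some word $z$ with value $t$ and then quits on $a$. By (F2), $\kappa\cdot t=\kappa(uz)$. By (F1) and (G1), $\overline{uza}$ lies strictly below $\bar u$ in the $\mathcal J$-order. So $\kappa'=\kappa(uza)$ has larger rank than $\kappa$.

**Condition (C4), single edges.** Let $\kappa,\kappa',t,t'$ be as in (C4). Write $G=t^{-1}C_\kappa$ and $u'=u_{\kappa'}$. Since $t\in C_\kappa$, the goal $G$ contains $\mathrm{Out}(g)$ for some $g\mathrel{\mathcal R}\bar u_\kappa$. So $x_G$ has index at most $\rho(\kappa)$, and in particular $x_G\in S$.

Since $x_G$ reads $u'$, we have $x_G\mathrel{\mathcal R}x_G\overline{u'}\le_{\mathcal J}\overline{u'}$. So $x_G$ has index at least $\rho(\kappa')\ge\rho(\kappa)$. The ranks are therefore equal, and $x_G$, $\overline{u'}$ and $x_G\overline{u'}$ all lie in the $\mathcal J$-class of $\bar u_\kappa$. By (G1), $x_G\overline{u'}\mathrel{\mathcal L}\overline{u'}$. Now (F2) gives
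$$C_{\kappa'}=\mathrm{Out}(x_G\overline{u'})\subseteq (t')^{-1}G=(tt')^{-1}C_\kappa .$$

**Condition (C4), infinite paths.** Consider a path from $\kappa$ with labels $r_1,r_2,\dots$. By the preceding paragraph and (G2), $\bar u_\kappa$ is $\mathcal L$-equivalent to an idempotent $e=\bar w$. Thus $C_\kappa=\mathrm{Out}(e)$. Put $\eta=\mathrm{val}(e,w)$. The map $e$ sends each $q\in Q\cdot e$ to $(q,\eta)$, so $\eta$ is idempotent.

Let $r=\mathrm{val}(e,z)\ne\dagger$. Choose $y$ with $e\bar z\bar y=e$, and put $r'=\mathrm{val}(e\bar z,y)$. Evaluating this equation at a state of $Q\cdot e$, and running $e$ on $zyw^\omega$, we obtain
$$\eta rr'=\eta\qquad\text{and}\qquad rr'\eta^\omega\in C_\kappa. \tag{3}$$
By the inclusions along the path, every product $r_1\cdots r_i$ lies in $C_\kappa$. So (3) gives $\eta r_1\cdots r_i\mathrel{\mathcal R}\eta$.

Each $r_i$ ends with the value of a run of $M$ on a word $u'$ with $\overline{u'}\mathrel{\mathcal J}e$. We can write $\overline{u'}=\overline{vwwv'}$ for some words $v,v'$. In any run on $vwwv'$, the second copy of $w$ has value $\eta$. Hence $r_i\le_{\mathcal J}\eta$, and Lemma 18 gives $\eta r_1r_2\cdots=\eta^\omega$.

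Finally, $\eta r_1\mathrel{\mathcal J}r_1$, so (G1) gives $r_1=c\eta r_1$ for some $c\in T$. Taking $r'$ from (3) for $r=r_1$, we conclude that
$$r_1r_2\cdots=c\,\eta^\omega=c\,\eta r_1r'\eta^\omega=r_1r'\eta^\omega\in C_\kappa. \qquad ∎$$

### A.2 Building Schemes and Teams

Fix a certificate. Both remaining proofs build a new scheme on top of an old one. In them, *block* always means a block of the old scheme $D$.

**Lemma 19.** *Let $D$ be a scheme, and let $D'$ be a Mealy machine with tick states whose state includes that of $D$. Suppose that:*

1. *the initial state of $D'$ is a tick state, and $D'$ ticks only when $D$ does;*
2. *in each block, the outputs of $D'$ and $D$ differ boundedly often;*
3. *for some $k'$, once $D$ has ticked $k'$ times, the state of $D'$ is determined by the state of $D$ at its $k'$-th last tick and the input read since.*

*Then $D'$ is a scheme.*

*Proof.* Let $k$ be the constant of Definition 7 for $D$. Run $D'$ from two states on the same input. The $D$-components coincide as soon as either has ticked $k$ times. After $k'$ further ticks of $D$, the full states coincide. With (1), this gives the property in Definition 7.

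Before the states coincide, or altogether if they never do, each run meets at most $k+k'+1$ blocks. By (2), it differs from $D$ only finitely often there. Since $D$ is recovering, so is $D'$. ∎

By (2), a tactic that differs from $D$ boundedly often over boundedly many blocks also differs from $D'$ boundedly often there.

We describe teams by finite-state procedures that may make a bounded number of choices. Fixing the list of choices in advance yields finitely many tactics. An unavailable option is read as the first available one. A member with label $G$ remembers its value $t$, and we call $t^{-1}G$ its *current goal*. It can play a stretch of the input in two ways.

*Using a team.* The member chooses a tactic of that team labelled by its current goal, and behaves like it. If that team is sound, the outcomes of the member stay in $G$. Taking all choices together, the profile is multiplied on the right by the profile of the team used.

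*Shadowing a tactic.* Suppose that the member played the previous stretch with current goal $G'$ and value $t'$, where $(G',t')\in P$. Suppose that $C$ shelters $P$ and that the tactic $\pi$ has its outcomes in $C$. The member copies the outputs of $\pi$. If $\pi$ quits on a letter, the member instead treats that letter as the beginning of its next stretch. By the definition of sheltering, its outcomes stay in $G$. A final factor $P$ of the profile becomes $P\cdot r\in\mathcal P$, where $r$ is the value of the copied stretch.

### A.3 Proof of Lemma 9

Let $D$ be $(j,1)$-good. In each block, run the attempt at the state where the block starts. The *head* of the block is the part up to the stop, and the *tail* is the rest. The tail may be empty, and in an infinite block the head may never end. Let $\kappa_i$ be the configuration at the end of head $i$. Its rank is at least $j$.

**The new scheme.** The machine $D'$ simulates $D$ and these attempts, and behaves as follows.

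- In tail $i$, it follows a fixed member labelled $C_{\kappa_i}$ of the portfolio at the state where the tail starts. Let $t_i\in T\cup\{\dagger\}$ be the value of this member on the tail.
- In head $i+1$, if $t_i\ne\dagger$, it follows the leader for the goal $t_i^{-1}C_{\kappa_i}$. Let $t'_{i+1}$ be the value of this leader on the head. Put $t'_{i+1}=\dagger$ if $t_i=\dagger$, and $t'_1=\dagger$.
- When it has no tactic to follow, or its tactic quits, it copies $D$ for the rest of the head or tail.
- It ticks at the end of block $i$ iff $\rho(\kappa_i)>j$, or $t'_i=\dagger$, or $t_i=\dagger$.

Both $\kappa_i$ and $t_i$ depend only on block $i$ and the state of $D$ at its start. So $D'$ needs information about the current and the previous block only. By Lemma 19, it is a scheme.

**Claim.** *Suppose that $\rho(\kappa_i)=j$. Let $\pi$ be the tactic that starts at the end of head $i$, copies $D'$, and quits as soon as a tactic followed by $D'$ quits. Then:*

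- *(a) $\mathrm{Out}(\pi)\subseteq C_{\kappa_i}$;*
- *(b) if $\pi$ quits in a finite block, then $D'$ ticks at the end of that block;*
- *(c) if $D'$ ticks at the end of a block $k>i$, then $\pi$ has quit by that time.*

Suppose that $\pi$ has not quit by the end of head $k\ge i$. By induction, (C4) shows that $\kappa_i,\dots,\kappa_k$ all have rank $j$ and form a path with labels $t_it'_{i+1},\dots,t_{k-1}t'_k$. The product $r$ of these labels is the value of $\pi$ so far, and $rC_{\kappa_k}\subseteq C_{\kappa_i}$.

The tactics followed in tail $k$ and head $k+1$ are labelled $C_{\kappa_k}$ and $t_k^{-1}C_{\kappa_k}$. So every outcome of $\pi$ that arises there lies in $rC_{\kappa_k}$, even if one of these stretches is infinite. If $\pi$ survives infinitely many blocks, its infinite value lies in $C_{\kappa_i}$ by the last part of (C4). This proves (a).

Part (b) holds by the rule for ticks. For (c), if $\pi$ survives block $k>i$, then $\rho(\kappa_k)=j$ and neither $t'_k$ nor $t_k$ is $\dagger$, so there is no tick. This proves the claim.

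**Portfolios.** From an arbitrary state of $D'$, each member proceeds as follows, until $D'$ ticks.

1. It uses the old portfolio up to the next tick of $D$.
2. In the following block, say block $i$, it uses the old attempt up to the end of the head.
3. If $\rho(\kappa_i)=j$, it shadows $\pi$ until $\pi$ quits.
4. It uses the old portfolio for whatever remains of the current block.

Step 3 is justified by (a) and (C3). By (b), or because $\rho(\kappa_i)>j$, the machine $D'$ ticks at the end of step 4 at the latest. The member differs from $D'$ in at most three blocks, and boundedly often in each. So the team is sound.

At the tick, its profile is a product of profiles of old portfolios and at most one profile $P\cdot r$, where $P$ is the profile of $\kappa_i$ and $r\in C_{\kappa_i}\cap T$. All these factors lie in $\mathcal P$.

**Attempts.** At a tick of $D'$, some block $i$ begins. Run the old attempt, and stop with it if $\rho(\kappa_i)>j$. Otherwise all members shadow $\pi$. If $\pi$ quits on a letter $a$ with value $t$, then $t$ and $(t,a)$ lie in $C_{\kappa_i}$ by (a). The team has configuration $\kappa_i\cdot t$ just before that letter. It performs the step $\kappa_i\cdot t\to_a\kappa'$ given by (C3), and stops with rank at least $j+1$.

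This team is sound, since it differs from $D'$ only in head $i$ and in the final step. The second of the subsequent ticks of $D'$ ends a block $k>i$. By (c), the team has stopped by then. ∎

### A.4 Proof of Lemma 10

Let $D$ be $(j,2)$-good. The *type* of a finite block consists of the states of $D$ at its two ends, and the value on the block of each member of the portfolio at its start. There are finitely many types, and we order them linearly. A type is *cyclic* if its two states are equal. Let $\theta_i$ be the type of block $i$.

Fix $n\ge1$ such that $P^n$ is idempotent for all $P\in\mathcal P$. Each type $\theta$ determines the profile $P_\theta\in\mathcal P$ of the portfolio. By (C2), choose a pair $(C_\theta,t_\theta)\in P_\theta$ and a profile $P'_\theta\subseteq P_\theta^{\,n}$ sheltered by $C_\theta$. Choose a member $\pi_\theta$ of the portfolio that has label $C_\theta$, and value $t_\theta$ on blocks of type $\theta$.

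**The new scheme.** If $\theta_i$ is cyclic, then in block $i+1$ the machine $D'$ follows $\pi_{\theta_i}$ until that tactic quits. At all other times it copies $D$. It ticks at the end of block $i$ iff
$$i\ge3\quad\text{and}\quad \theta_{i-2}<\theta_{i-1}\ge\theta_i .$$
By Lemma 19, $D'$ is a scheme.

**Attempts.** Consecutive ticks of $D'$ are at least two blocks apart. Hence the old $(j,2)$-attempts are $(j,1)$-attempts for $D'$.

**Portfolios.** Call a block a *change* if its type differs from that of its predecessor. As long as $D'$ does not tick, a strict increase of the type must be followed by another strict increase. The types are thus first non-increasing and then strictly increasing. So there are boundedly many changes between two ticks of $D'$, and likewise after its last tick.

A member of the new portfolio first uses the old portfolio up to the next tick of $D$. It then makes a sequence of moves. Each move starts at the beginning of a block. Let $\theta$ be the type of the preceding block.

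In a *free move*, the member uses the old portfolio for one block.

A *loop move* is available if $\theta$ is cyclic, and has three parts.

1. The member chooses a pair $(G,t)\in P'_\theta$, where $G$ is its current goal. Since $P'_\theta\subseteq P_\theta^{\,n}$, there is a sequence of choices for using the old portfolio $n$ times that yields the value $t$ on any $n$ blocks of type $\theta$. The member follows a fixed such sequence. If one of these blocks turns out to have another type, the move ends with that block.
2. After $n$ blocks of type $\theta$, the member shadows $D'$, which restarts $\pi_\theta$ in each block. The move ends with the first block whose type is not $\theta$.
3. If $\pi_\theta$ quits during part 2, the member uses the old portfolio for the rest of that block. Such a block cannot have type $\theta$.

In part 2, the outcomes of the shadowed play lie in the sets $t_\theta^{\,k}C_\theta$ with $k\ge0$, or equal $t_\theta^{\,\omega}$. By (C2) they all lie in $C_\theta$, so shadowing is justified.

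The member chooses freely between the two kinds of move, subject to one rule: *after $n$ consecutive free moves on blocks that were not changes, it must make a loop move.* A loop move is then available, because two consecutive blocks have had type $\theta$.

*Soundness.* Every completed loop move ends with a change. By the rule, any $n+1$ consecutive completed moves therefore include a change. So the number of moves before the next tick of $D'$ is bounded, and with it the number of choices. In each move, the member differs from $D'$ in at most $n+1$ blocks, and boundedly often in each. Its outcomes stay in its label by Appendix A.2. Hence we have defined a finite, sound team.

*The profile at the next tick.* Fix an input up to the next tick of $D'$. Consider the members that choose a loop move exactly when the next $n$ blocks all lie within this input and have type $\theta$.

These choices obey the rule. Indeed, if $n$ consecutive blocks of the input are not changes, such a member does not begin a free move on the first of them.

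All these members begin and end their moves at the same times. A free move multiplies their profile by the profile of an old portfolio. A loop move multiplies it by $P'_\theta\cdot r$ for some $r\in C_\theta\cap T$, possibly followed by the profile of an old portfolio. This also holds for a loop move that the tick cuts short.

Every factor lies in $\mathcal P$, so the profile of these members lies in $\mathcal P$. The profile of the whole team contains it, and hence lies in $\mathcal P$ as well. ∎
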